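\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\overline F}
\newcommand{\Ph}{\overline\Phi}
\newcommand{\C}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Collective or individual large deviations for sums of i.i.d.\ random variables: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when a large deviation of a sum of i.i.d.\ random variables is produced either collectively, or by one big jump that leaves the other summands untouched. In the Feller class, which contains every stable domain of attraction, this dichotomy is equivalent to one explicit insensitivity condition on the right tail. The result covers integral and (for almost monotone weights) local large deviations, with exact asymptotics for both scenarios. Berger, Birkner and Yuan had obtained the dichotomy under attraction to the normal law and intermediate regular variation of the tail. As a consequence, we find all distributions attracted to the normal law for which the Nagaev--Rozovskii formula holds uniformly. We also prove the conjecture of Berger, Birkner and Yuan on the largest summand, and we show that for an intermediate regularly varying right tail the integral dichotomy needs no assumption on the left tail.
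\end{abstract}

\section{Introduction}

Consider i.i.d.\ non-degenerate real random variables $\xi,\xi_1,\xi_2,\dots$ with distribution function $F$. Write $\F=1-F$ and
\[
S_n:=\xi_1+\dots+\xi_n,\qquad M_n:=\max_{i\le n}\xi_i .
\]
Our subject is the role of $M_n$ in a large deviation of $S_n$. For $t>0$, set
\[
\sigma^2(t):=\E[\xi^2;|\xi|\le t],\qquad K(t):=\E\big[1\wedge(\xi/t)^2\big],\qquad \mu(t):=\E[(-t)\vee(\xi\wedge t)].
\]
For $n$ large, we normalise and centre $S_n$ with sequences satisfying
\[
nK(a_n)=1,\qquad b_n=n\mu(a_n)+O(a_n).
\]
Most of our results assume Feller's condition \cite{F67}: for some $\kappa>0$,
\begin{equation}\label{F}
\sigma^2(t)\ge\kappa\,t^2K(t)\quad\text{for all large }t. \tag{F}
\end{equation}
It makes $(S_n-b_n)/a_n$ tight, with non-degenerate limit points. It holds in the domain of attraction of every $\alpha$-stable law, $\alpha\in(0,2]$. There, the usual normalising sequences are asymptotically proportional to $a_n$, and the usual centerings are admissible choices of $b_n$.

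\subsection*{The two scenarios}

\begin{example}\label{ex:nag}
Let $\E[\xi]=0$, $\E[\xi^2]=1$ and $\E[|\xi|^{2+\delta}]<\infty$ for some $\delta>0$, and let $\F$ be regularly varying with index $-\beta<-2$. With $\Ph$ the standard normal tail, Nagaev's formula \cite[Thm.~1.9]{N79} reads
\begin{equation}\label{nag}
\P(S_n>x)\sim\Ph(x/\sqrt n)+n\F(x)\qquad\text{uniformly in }x\ge\sqrt n .
\end{equation}
The first term comes from a small shift of all the summands, the second from one big jump. Theorem~\ref{thm:roz} below shows that, assuming only $\E[\xi]=0$ and $\E[\xi^2]=1$, formula \eqref{nag} holds \emph{if and only if} either $\xi$ is Gaussian, or $\F>0$ and, as $x\to\infty$,
\begin{equation}\label{nagiff}
\F\Big(x+\frac{x}{\sqrt{|\log(x^2\F(x))|}}\Big)\sim\F(x)
\quad\text{and}\quad
\E[\xi^2;|\xi|>x]\,\log(x^2\F(x))\to0. 
\end{equation}
\end{example}

The closest work to ours is by Berger, Birkner and Yuan \cite{BBY}. They take $\xi$ attracted to the normal law and $\F$ \emph{intermediate regularly varying}, that is, $\F(x+o(x))\sim\F(x)$. They split $\P(S_n-b_n\ge x)$ into a collective term and $n\F(x)$, describe the conditional law of the summands in total variation, and prove local analogues \cite[Thms.~2.10 and 2.19]{BBY}. For earlier local results see \cite{D01}, and for conditional laws in the big-jump regime see \cite{AL11}.

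Uniform formulas such as \eqref{nag} were obtained by Rozovskii under regularity assumptions on the tail. He treated the domain of attraction of the normal law \cite{R89,R93} and that of an asymmetric stable law of index in $(1,2)$ \cite{R97}. In particular, he found that the tails $\exp(-(\log x)^\beta)$ behave differently for $\beta<2$ and $\beta\ge2$; see the account in \cite[\S3.2]{MY}. General conditions for $\P(S_n>x)\sim n\F(x)$ are given in \cite{P85,CH,DDS}. Denisov, Dieker and Shneer \cite{DDS} single out two effects: the cost of many small steps, and the insensitivity of $\F$ to shifts of order $a_n$. Insensitivity also appears in \cite{BB}.

We show that insensitivity, required only where the big jump is competitive, is by itself necessary and sufficient for the dichotomy. No regularity or subexponentiality is assumed. We are not aware of an earlier characterisation of this kind, even for \eqref{nag}.

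\section{Main results: One big jump vs collective behaviour in the Feller class}

\subsection{The criterion and a few comments}

We treat two settings together.
\begin{itemize}
\item \emph{Integral case:} $A(x):=\{S_n-b_n>x\}$, $f(x):=\F(x)$ and $\ell(x):=1$.
\item \emph{Local case:} $\xi$ and $b_n$ are integers, $A(x):=\{S_n-b_n=\lfloor x\rfloor\}$, $f(x):=\P(\xi=\lfloor x\rfloor)$ and $\ell(x):=x$.
\end{itemize}
Except in Theorem~\ref{thm:roz}, we assume that for some $C$ and $x_0$,
\begin{equation}\label{mono}
f(x)>0\quad\text{and}\quad f(y)\le Cf(x)\qquad\text{for }y\ge x\ge x_0 .
\end{equation}
In the integral case this only says that $\xi$ is unbounded above. In the local case it is the almost monotonicity assumed in \cite{BBY}, and it implies aperiodicity.

Unless stated otherwise, limits are taken as $n\to\infty$ and $u:=x/a_n\to\infty$, with no other relation between $n$ and $x$. We write $A=A(x)$ and define
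\begin{equation}\label{QD}
Q=Q_n(x):=-\log\big(n\ell(x)f(x)\big),\qquad D_n(Q):=\int_0^{a_n}\min\{nK(t),Q\}\dd t .
\end{equation}
Thus $Q$ is the cost of a big jump, and $D_n(Q)$ measures the deviation that the summands can achieve collectively at that cost. For instance, $D_n(Q)\asymp\sqrt{nQ}$ if $\E[\xi^2]<\infty$ and $1\le Q\le n$. Our criterion is
\begin{equation}\label{I}
\sup_{|z|\le a_n}\Big|\frac{f(x+z)}{f(x)}-1\Big|\longrightarrow0\qquad\text{subject to the constraint } x\ge D_n(Q_n(x)). \tag{I}
\end{equation}
It clearly holds if $f$ is intermediate regularly varying. Section~\ref{sec:stable} gives explicit forms.

\subsection{First set of results: Large deviations and conditional laws}

Let $R\in\mathbb R^{n-1}$ be the vector $(\xi_1,\dots,\xi_n)$ with its first maximal coordinate removed. We say that the \emph{dichotomy} holds if
\begin{equation}\label{D}
\sup_B\Big|\P(A,\,M_n>a_n,\,R\in B)-nf(x)\,\P\big((\xi_1,\dots,\xi_{n-1})\in B\big)\Big|=o(\P(A)), \tag{D}
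\end{equation}
where $B$ ranges over Borel sets. In words, on $A$ either no summand exceeds $a_n$, or one summand makes the whole deviation and the others keep their original law.

\begin{theorem}[Characterisation of the dichotomy]\label{thm:main}
Assume \eqref{F}. In the integral case and in the local case, \eqref{D} holds if and only if \eqref{I} holds. We then have
\begin{gather}
\P(A)\sim\P(A,M_n\le a_n)+nf(x),\label{weak}\\
d_{\rm TV}\big(\mathscr L(R\mid A),\mathscr L(\xi)^{\otimes(n-1)}\big)=1-\frac{nf(x)}{\P(A)}+o(1).\label{tv}
\end{gather}
In the integral case, if $\xi$ is attracted to a stable law of index $\alpha\in(1,2]$ and $b_n=n\E[\xi]$, then \eqref{weak} alone implies \eqref{I}.
\end{theorem}

To evaluate the collective term, set
\begin{equation}\label{r}
r:=x\,e^{-Q^{1/3}},\qquad \Lambda(\lambda):=n\log\E[e^{\lambda\xi};\xi\le r]-\lambda b_n .
\end{equation}
If $u\le Q^2$ and $\Lambda'(\lambda)=x$ has a solution $\lambda\in(0,1/r]$, put
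\[
\C:=\frac{d\;e^{\Lambda(\lambda)-\lambda x}}{\sqrt{2\pi\Lambda''(\lambda)}},\qquad\text{with }d:=1/\lambda\text{ (integral case)},\quad d:=1\text{ (local case)}.
\]
Otherwise put $\C:=0$.

\begin{theorem}\label{thm:exact}
Assume \eqref{F} and \eqref{I}. Then $\P(A)\sim\C+nf(x)$. In particular, along any given sequence, $\P(A)\sim nf(x)$ if and only if $\C=o(nf(x))$. Moreover, \eqref{D} remains true with $a_n$ replaced by any level in $[r,x/2]$.
\end{theorem}

\subsection{Second set of results: Rozovskii's theorem without regularity}

\begin{theorem}\label{thm:roz}
Let $\xi$ be centered and not Gaussian, and suppose that $S_n/B_n$ converges in law to $N(0,1)$. Set $q(x):=x^2\F(x)/\sigma^2(x)$. Then
\begin{equation}\label{N}
\sup_{x\ge B_n}\Big|\frac{\P(S_n>x)}{\Ph(x/B_n)+n\F(x)}-1\Big|\xrightarrow[n\to\infty]{}0
\end{equation}
if and only if the following two conditions hold:
\begin{enumerate}
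\item[(i)] $\F>0$ and $\F\big(x+x/\sqrt{|\log q(x)|}\big)\sim\F(x)$ as $x\to\infty$;
\item[(ii)] $nF(-\omega_n)+\omega_n^{-2}|n\sigma^2(\omega_n)-B_n^2|\to0$, where $\omega_n:=B_n/\sqrt{|\log q(B_n)|}$.
\end{enumerate}
If $\E[\xi^2]=1$ and $B_n=\sqrt n$, these conditions amount to \eqref{nagiff}.
\end{theorem}

Condition (ii) is Rozovskii's. He proved that it is equivalent to \eqref{N} when $\F$ is extended regularly varying (\cite[Thm.~6]{R89}, as stated in \cite[Thm.~2.1]{BBY}). The extension to intermediate regular variation is left as a belief in \cite[\S2.1]{BBY}. Theorem~\ref{thm:roz} confirms it and identifies (i) as the exact requirement.

\subsection{Conditional law of the maximum}

\begin{theorem}\label{thm:max}
Assume \eqref{F} and \eqref{I}, and consider a sequence along which $\limsup nf(x)/\P(A)<1$. If $\rho\in[r,x/2]$ and $n\F(t_n)\to\tau\in[0,\infty]$, then
\[
\P(M_n\le t_n\mid A,\,M_n\le\rho)\longrightarrow e^{-\tau}.
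\]
\end{theorem}

This proves the open part of \cite[Conjecture~4.4]{BBY}, in its integral and local forms. We check in Section~\ref{sec:max} that the level $r_n$ used there is an admissible $\rho$. The weak inequality used in \cite{BBY} to define $A$ makes no difference to the proofs.

\subsection{Organisation of the rest of the paper}
Section~\ref{sec:stable} specialises \eqref{I} to stable domains of attraction, and Section~\ref{sec:comments} discusses what happens without \eqref{F}. Section~\ref{sec:prelim} collects preliminary estimates. Sufficiency is proved in Section~\ref{sec:suff}, necessity in Section~\ref{sec:nec}, and the results of Sections~\ref{sec:stable} and~\ref{sec:comments} in Section~\ref{sec:rest}. Theorem~\ref{thm:roz} is proved in the appendix.

\section{The case of a stable domain of attraction}\label{sec:stable}

Here we consider the integral case, and we set $H(x):=\log(K(x)/\F(x))$. If $\alpha<2$ and $\F$ is comparable to $K$, then $\F$ is regularly varying and \eqref{I} is automatic. The interesting situation is $H\to\infty$. It always occurs for $\alpha=2$. For $\alpha<2$ it is the totally asymmetric case, in which \cite[Remark~3.3]{BBY} notes the lack of a necessary and sufficient condition.

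\begin{proposition}\label{prop:stable}
Let $\xi$ be attracted to a stable law of index $\alpha$.
\begin{enumerate}
\item[(a)] If $\alpha<1$, then \eqref{I} holds if and only if $\F$ is intermediate regularly varying. In that case $\P(A)\sim n\F(x)$ whenever $u\to\infty$.
\item[(b)] Let $\alpha\in[1,2]$, $K(t)\asymp t^{-\alpha}$ and $H\to\infty$. Put $\psi_\alpha(H):=H^{1-1/\alpha}$ for $\alpha>1$ and $\psi_1(H):=\log H$. Then \eqref{I} holds if and only if $\F\big(x+x/\psi_\alpha(H(x))\big)\sim\F(x)$.
\end{enumerate}
\end{proposition}

\begin{example}
In case (b), let $\F(x)\sim\exp(-(\log x)^\beta)$ with $\beta>1$. The criterion reads $\beta-1<\beta(1-1/\alpha)$, so the dichotomy holds if and only if $\beta<\alpha$. None of these tails is intermediate regularly varying.
\end{example}

\section{Further comments and open questions}\label{sec:comments}

Under intermediate regular variation, \cite{BBY} controls the big-jump term relative to $n\F(x)$, even when the collective term is much larger. This stronger form needs no assumption on the left tail.

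\begin{theorem}\label{thm:any}
Consider the integral case. If $\F$ is intermediate regularly varying, then without assuming \eqref{F}, the left side of \eqref{D} is $o(n\F(x))$ as $n\to\infty$ and $nK(x)\to0$. Conversely, under \eqref{F}, this conclusion implies that $\F$ is intermediate regularly varying.
\end{theorem}

The condition $nK(x)\to0$ is the classical one for a weak law of large numbers at scale $x$. Under \eqref{F} it is equivalent to $u\to\infty$.

Three questions remain. We have no necessary and sufficient condition outside the Feller class. In the local case we do not know what should replace \eqref{mono}. Finally, we give no formula for $\P(A)$ when \eqref{I} fails.

\section{Some preliminary estimates}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. We write
\[
a=a_n,\qquad g:=-\log f,\qquad W:=S_{n-1}-b_n,\qquad T_k:=S_k-k\mu(a).
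\]
Note that $W=T_{n-1}+O(a)$ and $S_n-b_n=T_n+O(a)$. We pass to subsequences freely, and we assume \eqref{F} unless stated otherwise.

\subsection{Elementary inequalities}

The function $t^2K(t)$ is non-decreasing. Since $K'(t)=-2\sigma^2(t)/t^3$ a.e., \eqref{F} shows that $t^\gamma K(t)$ is eventually non-increasing, with $\gamma:=2\kappa\le2$. Thus
\begin{equation}\label{pot}
s^{-2}K(t)\le K(st)\le s^{-\gamma}K(t)\qquad(s\ge1,\ t\text{ large}).
\end{equation}
In particular $a_m\le a_n\le(n/m)^{1/\gamma}a_m$ for large $m\le n$. By \eqref{mono}, $\ell(x)f(x)\le C\F(x/3)\le CK(x)$, so that
\begin{equation}\label{Qu}
Q\ge\gamma\log u-C\longrightarrow\infty .
\end{equation}
For $Q\ge1$ and $m\le n$ we have
\begin{equation}\label{Dprop}
D_n(Q)\le2a_n\sqrt Q,\qquad D_n(2Q)\le2D_n(Q),\qquad D_m(Q)\le\sqrt{m/n}\,D_n(Q).
\end{equation}
The first bound uses $nK(t)\le a^2/t^2$ for $t\le a$. For the third, let $s=\sqrt{n/m}$; then $mK(t)\le nK(st)$ and $a_m\le a_n/s$.

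The next two bounds do not use \eqref{F}; compare \cite[Lemma~2.1]{DDS}. Clip the summands at $\pm h$ and note that $|\mu(h)-\mu(a)|\le|\int_a^hK|$. Chebyshev's inequality gives, for $k\le n$,
\begin{equation}\label{tight}
\P(|T_k|>3h)\le2nK(h)\qquad(h\ge a).
\end{equation}
In particular $W/a$ is tight under \eqref{F}. Since $e^y\le1+y+y^2$ on $[-1,1]$, we also have $\E[e^{\xi/h};\xi\le h]\le\exp(\mu(h)/h+K(h))$. Hence, for $k\le n$,
\begin{equation}\label{cher}
\E[e^{T_k/h};M_k\le h]\le
\begin{cases}e^2,&h\ge a,\\ \exp\big(D_n(nK(h))/h\big),&h\le a.\end{cases}
\end{equation}

\subsection{Estimates on the tilted measure}

Tilting a truncated law is classical; see \cite{JP,HK} for its use beyond domains of attraction. In this subsection $r\in(0,\infty]$ is generic and $0\le\lambda\le1/r$. Let
\[
Z_r(\lambda):=\E[e^{\lambda\xi};\xi\le r],\qquad \Lambda_r(\lambda):=n\log Z_r(\lambda)-\lambda b_n .
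\]
Let $\P_{\lambda,r}$ have density $e^{\lambda y}\ind_{\{y\le r\}}/Z_r(\lambda)$ with respect to the law of $\xi$, and let $\varphi_{\lambda,r}$ be its characteristic function. As $r\to\infty$, uniformly in $\lambda$, we have $Z_r(\lambda)\to1$, and $\P_{\lambda,r}$ converges in total variation to the law of $\xi$.

Fix $h_0$ such that \eqref{F} holds beyond $h_0$ and the law of $\xi$ restricted to $[-h_0,h_0]$ is non-degenerate. Then $\E[(y-\xi)^2;|\xi|\le h_0]\ge cy^2$ for all $y$. So, for independent $\xi,\xi'$ of law $\P_{\lambda,r}$, with $r\ge h_0$ and $h_0\le h\le1/\lambda$,
\begin{equation}\label{var}
\E_{\lambda,r}\big[(\xi-\xi')^2;|\xi|,|\xi'|\le h\big]\ge c\,\E[\xi^2;|\xi|\le h,\xi\le r]\ge ch^2\big(\kappa K(h)-\F(r)\big).
\end{equation}
Now $1-|\varphi_{\lambda,r}(t)|^2=\E_{\lambda,r}[1-\cos t(\xi-\xi')]$. If $r\to\infty$ and $n\F(r)=O(1)$, we deduce that
\begin{equation}\label{cf}
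|\varphi_{\lambda,r}(t)|^n\le C\exp\big(-c\,(th)^2nK(h)\big),\qquad h:=1/(\lambda\vee|t|),
\end{equation}
for $0<|t|\le1/h_0$. In the local case, aperiodicity extends \eqref{cf} to $|t|\le\pi$.

Take $\lambda=0$ and $r=\infty$. By \eqref{pot}, the bound \eqref{cf} is at most $Ce^{-c|at|^\gamma}$. Esseen's concentration inequality then gives, for fixed $\delta>0$ and large $n$,
\begin{equation}\label{conc}
\P(|W|\le\delta a)\le C\delta .
\end{equation}
In the local case, Fourier inversion gives, for $n/3\le k\le n$,
\begin{equation}\label{concloc}
\P(S_k=y)\le C/a,\qquad|\P(S_k=y+z)-\P(S_k=y)|\le C|z|/a^2 .
\end{equation}
In both cases we have, for any $h$,
\begin{equation}\label{split}
\sup_{y\ge x/2}\P(A(y),M_n\le h)\le\frac{Cu}{\ell(x)}\max_{k\le n}\P(T_k\ge x/5,M_k\le h).
\end{equation}
This is clear in the integral case. In the local case, cut the sum into two halves. One of the centered halves is at least $x/5$, and we apply \eqref{concloc} to the other.

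\begin{lemma}\label{lem:tilt}
Let $r\to\infty$ with $n\F(r)=O(1)$, and let $r\le h\le a$. Put $\lambda=1/h$, $J=nK(h)$ and $s^2=\Lambda_r''(\lambda)$, and let $d$ be as in the definition of $\C$. Then
\begin{equation}\label{s}
cJ-Cn\F(r)\le\lambda^2s^2\le CJ .
\end{equation}
If $J\to\infty$, then $\P(A,M_n\le r)\le C\lambda d\,e^{\Lambda_r(\lambda)-\lambda x}$ for all $x$. If moreover $x-\Lambda_r'(\lambda)=o(s)$, then
\[
\P(A,M_n\le r)\sim\frac d{\sqrt{2\pi}\,s}\,e^{\Lambda_r(\lambda)-\lambda x}.
\]
\end{lemma}

\begin{proof}
For $y\le1$ and $j=2,3$ we have $|y|^je^y\le C(1\wedge y^2)$, so $n\E_{\lambda,r}|\lambda\xi|^j\le CJ$. Together with \eqref{var}, this gives \eqref{s}.

Let $J\to\infty$. By Lyapunov's theorem, $(S_n-b_n-\Lambda_r'(\lambda))/s$ is asymptotically standard normal under the tilted law. By \eqref{cf}, \eqref{pot} and \eqref{s},
\[
|\varphi_{\lambda,r}(t/s)|^n\le C\exp\big(-c\,(t^2\wedge|t|^\gamma)\big)
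\]
for $|t|\le s/h_0$, and for $|t|\le\pi s$ in the local case.

In the local case, $\P(A,M_n\le r)=e^{\Lambda_r(\lambda)-\lambda\lfloor x\rfloor}\P_{\lambda,r}(A)$ and $\lambda\to0$. Both claims follow by Fourier inversion and dominated convergence.

In the integral case,
\[
\P(A,M_n\le r)=e^{\Lambda_r(\lambda)-\lambda x}\,\E_{\lambda,r}\big[k_0(\lambda(S_n-b_n-x))\big],\qquad k_0(y):=e^{-y}\ind_{\{y>0\}},
\]
which gives the upper bound. Let $k$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence give
\[
\sqrt{2\pi}\,\lambda s\,\E_{\lambda,r}\big[k(\lambda(S_n-b_n-x))\big]\longrightarrow\int k .
\]
The function $k_0$ lies between two such functions whose integrals are arbitrarily close to $1$ \cite{GV}. This concludes the proof.
\end{proof}

\subsection{Consequences of insensitivity}

Call a region of pairs $(n,x)$ \emph{flat} if $\sup_{|z|\le a_n}|g(x+z)-g(x)|\to0$ as $n,u\to\infty$ within that region. Thus \eqref{I} says that $\{x\ge D_n(Q)\}$ is flat.

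\begin{lemma}\label{lem:const}
Suppose that $\{x\ge L_0D_n(Q)\}$ is flat for some $L_0$. Then, for all $\delta,L>0$, we have $\sup_{|z|\le La}|g(x+z)-g(x)|\to0$ on $\{x\ge\delta D_n(Q)\}$. Moreover $g(t+1)-g(t)\to0$ and $g(t)=O(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\theta n\rfloor$ with $\theta$ small and fixed. If $t\in[x/2,2x]$ and $g(t)\le g(x)+1$, then $Q_m(t)\le2Q$. By \eqref{Dprop}, $L_0D_m(Q_m(t))\le2L_0\sqrt\theta D_n(Q)\le t$. So $g$ varies by $o(1)$ within distance $a_m$ of any such $t$. Since $a\le Ca_m$, a bounded number of such steps starting from $x$ proves the first claim. For the last claims, note that $D_m(Q)\le ma_m$. Hence, for fixed $m$, all large $t$ lie in the flat region.
\end{proof}

The next lemma turns insensitivity into a bound on the decay of $f$. It replaces Potter's bound.

\begin{lemma}\label{lem:growth}
Let $\psi$ be non-decreasing and unbounded, with $\psi(2Q)\le2\psi(Q)$ and $\psi(Q)=o(Q)$. Suppose that $g(t)=O(t)$ and that $\{u\ge\psi(Q)\}$ is flat. If $r\le x$ satisfies $\psi(Q)\log(x/r)=O(Q)$, then $r\to\infty$ and, uniformly in $t\in[r,x]$,
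\[
|g(x)-g(t)|\le o(1)\big(1+\psi(Q)\log(x/t)\big).
\]
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. There is a large $L$ such that $g$ varies by at most $\eps$ within distance $a_m$ of $t$, whenever $a_m\ge L$ and $t/a_m\ge L\vee\psi(Q_m(t))$. Put $v=2\psi(Q)$ and $t_1=r\vee2Lv$. Since $Q\le g(x)=O(x)$, we have $t_1\le x$.

For $t\in[t_1,x]$, let $m$ be maximal with $a_m\le t/v$, so that $a_m\ge t/(2v)\ge L$. We have $1/m=K(a_m)\le(x/a_m)^2/n$, and $\ell(t)f(t)\ge c(r/x)\ell(x)f(x)$ by \eqref{mono}. Therefore
\[
Q_m(t)\le Q+3\log(2vx/r)+C\le2Q,
\]
and so $t/a_m\ge v\ge\psi(Q_m(t))$. Thus $g$ varies by at most $\eps$ on $[t,t+t/(2v)]$. Iterating,
\[
|g(x)-g(t)|\le\eps\big(1+4v\log(x/t)\big),\qquad t\in[t_1,x].
\]
If $t_1>r$, then $g(t_1)=O(v)=o(Q)$, and we would get $Q\le g(x)\le o(Q)+C\eps Q$, which is impossible. Hence $r=t_1\to\infty$, and the bound follows.
\end{proof}

\begin{lemma}\label{lem:expl}
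Consider the integral case with $H\to\infty$. Let $\psi(Q)$ be $\log Q$ or $Q^\beta$ with $0<\beta\le1/2$. If
\begin{equation}\label{expl}
\F\big(x+x/\psi(H(x))\big)\sim\F(x),
\end{equation}
then $g(t)=O(\log^2t)$ and $\{u\ge L\psi(Q)\}$ is flat for every $L>0$. Conversely, if $g(t)=O(t)$ and this region is flat for some $L$, then \eqref{expl} holds. In \eqref{expl}, $H$ may be replaced by any asymptotically equivalent function.
\end{lemma}

\begin{proof}
Assume \eqref{expl}. From a large starting point, iterate $x_{k+1}=x_k+x_k/\psi(H(x_k))$. Then $x_k\to\infty$ and $H(x_k)\le g(x_k)=o(k)$. Hence $\log x_k\ge c\sqrt k$, and $g(t)=O(\log^2t)$.

Each step changes $H$ by $o(1)$, so $g(y+L'y/\psi(H(y)))-g(y)\to0$ for every fixed $L'$. Apply this at $y=x$ and at $y=x-a$, where $H(y)\le Q$. This gives flatness.

Conversely, given $x$, let $m$ be maximal with $a_m\le x/(2L\psi(H(x)))$. Then $m\to\infty$, because $H(x)=O(x)$. For $t\in[x,2x]$ with $g(t)\le g(x)+1$, we have $Q_m(t)\le2H(x)$, so $(m,t)$ lies in the flat region. A bounded number of steps of length $a_m$ gives \eqref{expl}. None of this is affected if $H$ is multiplied by $1+o(1)$.
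\end{proof}

\subsection{Reduction to one jump}

As in \cite{R89,DDS}, we decompose according to the number $N$ of summands exceeding a level $r$. By symmetry,
\begin{equation}\label{one}
\P(A,N=1,R\in B)=nf(x)\,\E\big[Y;(\xi_1,\dots,\xi_{n-1})\in B\big],\qquad Y:=\frac{f_r(x-W)}{f(x)}\ind_{\{M_{n-1}\le r\}} .
\end{equation}
Here $f_r(y)=\F(y\vee r)$ in the integral case, and $f_r(y)=f(y)\ind_{\{\lfloor y\rfloor>r\}}$ in the local case. In both cases $f_r(y)\le f(y\vee r)$.

\begin{lemma}\label{lem:two}
Let $r\le x/2$ satisfy $r\to\infty$ and $g(x)-g(r)=o(Q)$. Then $n\F(r)\to0$, and both $\P(A,N\ge2)$ and $\sup_y\P(A(y),N\ge2,M_n\le2x)$ are $o(nf(x))$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $\sup_{t\ge r}f(t)\le f(x)e^{o(Q)}$. Hence $n\P(r<\xi\le2x)\le e^{-Q+o(Q)}$, and $n\F(r)\to0$ because $nK(x)\to0$. Next,
\[
\P(A(y),N\ge2,M_n\le2x)\le n^2\,\P(r<\xi\le2x)\sup_{t\ge r}f(t)\le nf(x)e^{-Q+o(Q)} .
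\]
Finally, $\P(A,N\ge2,M_n>2x)$ is at most $n^2\F(x)\F(r)$ in the integral case, and at most $Cnf(x)\P(W\le-x)$ in the local case. Both are $o(nf(x))$.
\end{proof}

\section{Proofs of the large deviations and conditional laws results}\label{sec:suff}

In this section we assume \eqref{I}, and $r$ and $\Lambda$ are given by \eqref{r}. By \eqref{Dprop} and Lemma~\ref{lem:const}, Lemma~\ref{lem:growth} applies with $\psi(Q)=2\sqrt Q$. Thus $r\to\infty$ and
\begin{equation}\label{gr}
|g(x)-g(t)|\le1+\sqrt Q\log(x/t)\le2Q^{5/6},\qquad t\in[r,x].
\end{equation}
So Lemma~\ref{lem:two} applies. Moreover $Y\le Ce^{2Q^{5/6}}$ always, and $Y\le C$ on $\{W\le0\}$.

\subsection{The main alternative}

We show that, along subsequences,
\begin{equation}\label{alt}
\text{either}\quad\E|Y-1|\to0\qquad\text{or}\qquad\P(A,M_n>r)+nf(x)=o(\P(A)).
\end{equation}
If $x\ge\delta D_n(Q)$ for a fixed $\delta>0$, then $Y\to1$ in probability, by Lemma~\ref{lem:const}, the tightness of $W/a$ and $n\F(r)\to0$. In that case it suffices to prove that $\E[Y^2]=O(1)$.

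\paragraph{Case 1: $u>Q^2$.}
Here $x\ge D_n(Q)$. Put $h=a\vee r$, so that $x/h\ge Q^2$. Treating $w\le x/2$ and $w>x/2$ separately, \eqref{gr} gives
\[
g(x)-g((x-w)\vee r)\le1+w/(2h)\qquad\text{for all }w\ge0.
\]
Hence $\E[Y^2]=O(1)$ by \eqref{cher}. Also, by \eqref{split}, \eqref{cher} and \eqref{Qu},
\begin{equation}\label{far}
\P(A,M_n\le a\vee r)\le\frac{Cu}{\ell(x)}e^{-Q^2/5}=o(nf(x)).
\end{equation}

\paragraph{Case 2: $u\le Q^2$.}
Now $a/r$ grows faster than any power of $Q$. For $h\in[r,a]$, put
\[
X(h):=\Lambda'(1/h),\qquad I(h):=X(h)/h-\Lambda(1/h).
\]
For $h\in[a/2,2a]$ we have $\Lambda(1/h)=O(1)$. The upper bound follows from \eqref{cher}, and the lower bound from tightness and $n\F(r)\to0$. By convexity, $X(a)=O(a)$ and $I(a)=O(1)$. Since $n\F(r)\to0$, \eqref{s} and \eqref{pot} give, uniformly in $h\in[r,a]$,
\begin{equation}\label{XI}
-X'(h)\asymp nK(h),\qquad I'(h)=X'(h)/h,\qquad c\,nK(h)-C\le I(h)\le CnK(h).
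\end{equation}
In particular $X(h)\le Ca\sqrt{nK(h)}$ by \eqref{Dprop}, so $X(h)/a\to\infty$ forces $nK(h)\to\infty$.

Define $h_1,h_2\in[r,a]$ by
\[
nK(h_1)=\theta Q,\qquad nK(h_2)=Q^{9/10},
\]
with $\theta>0$ fixed and so small that $I(h_1)\le Q/2$. Note that $h_2/h_1\to\infty$.

\paragraph{Case 2a: $x\le X(h_1)$.}
Then $x=X(h)$ for some $h\in[h_1,a]$, and Lemma~\ref{lem:tilt} gives $\P(A)\ge cQ^{-1/2}e^{-Q/2}/\ell(x)$. By \eqref{one} and Lemma~\ref{lem:two},
\[
\P(A,M_n>r)+nf(x)\le Ce^{-Q+2Q^{5/6}}/\ell(x).
\]
So the second alternative in \eqref{alt} holds.

\paragraph{Case 2b: $x>X(h_1)$.}
We compare the slope of $g$ at $x-w$ with the tilt needed for a collective deviation $w$. Since $\int_{h_1}^{2h_1}nK\ge\theta Qh_1/4$, \eqref{XI} gives, for $h\in[h_2,a]$,
\begin{equation}\label{gap}
x-X(h)\ge c\int_{h_1}^hnK(t)\dd t\ge c'\int_0^h\min\{nK(t),Q\}\dd t .
\end{equation}
Taking $h=a$ shows that $x\ge\delta D_n(Q)$ for some fixed $\delta$. It remains to bound $\E[Y^2]$.

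Since $Z_r\to1$, Chernoff's bound gives
\begin{equation}\label{chW}
\P(W\ge X(h),M_{n-1}\le r)\le Ce^{-I(h)},\qquad h\in[r,a].
\end{equation}
Hence $\E[Y^2;W\ge X(h_2)]\le C\exp(4Q^{5/6}-cQ^{9/10})\to0$.

For $0\le w\le X(h_2)$, define $h(w)\in[h_2,a]$ by $X(h(w))=w\vee X(a)$. This function is non-increasing. Set
\[
G(w):=\int_0^w\frac{\dd v}{h(v)} .
\]
By \eqref{XI}, $G(w)\le I(h(w))+C$. So \eqref{chW} yields
\begin{equation}\label{G}
\P(W\ge w,M_{n-1}\le r)\le Ce^{-G(w)},\qquad0\le w\le X(h_2).
\end{equation}

Fix such a $w$, and put $h=h(w)$, $t=x-w$ and $m=\lceil1/K(h)\rceil\le n$. Then $m\to\infty$ and $h\le a_m\le2h$. We check that $(m,t)$ lies in a flat region, uniformly in $w$.
\begin{itemize}
\item We have $t/a_m\to\infty$. Indeed $t\ge c\,h\,nK(h)$ by \eqref{gap}, and if $nK(h)$ stays bounded then $w=O(a)$ and $t\sim x$.
\item We have $Q_m(t)\le2Q$, by \eqref{mono}, because $t\in[r,x]$ and $n/m\le Q$.
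\item We have $t\ge cD_m(Q)$, by \eqref{gap}, because $m\le n$ and $a_m\le2h$.
\end{itemize}
By Lemma~\ref{lem:const}, there is $\eta\to0$ such that $g$ varies by at most $\eta$ within distance $h(w)$ of $x-w$, for all these $w$. Start from $w_0=0$ and set $w_{k+1}=w_k+h(w_k)$. Each full step increases $G$ by at least $1$, so
\[
g(x)-g(x-w)\le\eta\,(1+G(w)).
\]
Thus $Y\le Ce^{\eta G(W)}\ind_{\{M_{n-1}\le r\}}$ on $\{0\le W\le X(h_2)\}$, and \eqref{G} gives $\E[Y^2]=O(1)$. This proves \eqref{alt}.

\subsection{Proofs of the sufficiency in Theorem~\ref{thm:main} and of Theorem~\ref{thm:exact}}

If $\E|Y-1|\to0$, then \eqref{one} and Lemma~\ref{lem:two} give \eqref{D} with the level $r$ in place of $a$. They also give
\[
\P(A,r<M_n\le x/2)\le nf(x)\,\E[Y;W\ge x/3]+o(nf(x))=o(\P(A)).
\]
Under the second alternative in \eqref{alt}, both facts are trivial. So \eqref{D} holds with any level in $[r,x/2]$. This includes the level $a$ in Case~2. In Case~1 it extends to the level $a$ by \eqref{far}.

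Taking $B=\mathbb R^{n-1}$ gives \eqref{weak}. On $A\cap\{M_n\le a\}$, the coordinates of $R$ add up to at least $b_n+x-a-1$. This event has probability $o(1)$ under the product law, so \eqref{tv} follows from \eqref{D}.

It remains to compare $\P(A,M_n\le r)$ with $\C$. In Case~1 we use \eqref{far}. In Case~2, if $x\le X(r)$, Lemma~\ref{lem:tilt} gives $\P(A,M_n\le r)\sim\C$. If $x>X(r)$, the upper bound of that lemma with $h=r$ gives
\[
\P(A,M_n\le r)\le\frac{Cx}{r\,\ell(x)}e^{-I(r)}=o(nf(x)),
\]
because $I(r)\ge c(a/r)^\gamma$ grows faster than any power of $Q$.\qed

\subsection{Proof of Theorem~\ref{thm:max}}\label{sec:max}

By the assumption and Theorem~\ref{thm:exact}, $\C\ge c\P(A)\ge cnf(x)$. So we are in Case~2, with $x=X(h)$ for some $h=1/\lambda$. Since $\C\le C(x/r)e^{-I(h)}/\ell(x)$, we get $I(h)\le2Q$. Hence $J=nK(h)=O(Q)$ and $\lambda r\to0$; also $J\to\infty$. As $\P(A,r<M_n\le x/2)=o(\P(A))$, we may take $\rho=r$.

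Let $\tau<\infty$. Since $n\F(r)\to0$, we may assume that $t:=t_n\le r$. Write
\[
\Lambda_r-\Lambda_t=n\log(1+\widetilde Z/Z_t),\qquad\widetilde Z(\lambda):=\E[e^{\lambda\xi};t<\xi\le r].
\]
We have $n\widetilde Z(\lambda)\to\tau$ and $Z_t(\lambda)\to1$. For $j=1,2$, we also have $\lambda^j\widetilde Z^{(j)}(\lambda)=O(1/n)$ and $\lambda^jZ_t^{(j)}(\lambda)=O(1)$. With $s^2=\Lambda_r''(\lambda)\asymp J/\lambda^2$, it follows that
\[
\Lambda_r(\lambda)-\Lambda_t(\lambda)\to\tau,\qquad\Lambda_t'(\lambda)=x+o(s),\qquad\Lambda_t''(\lambda)\sim s^2 .
\]
Lemma~\ref{lem:tilt}, applied at the levels $t$ and $r$ with the same $\lambda$, gives $\P(A,M_n\le t)/\P(A,M_n\le r)\to e^{-\tau}$.

By Lemma~\ref{lem:const}, $\P(\xi\ge y)\sim\F(y)$, so every finite $\tau$ is attained by some sequence. The case $\tau=\infty$ then follows by monotonicity.\qed

\medskip
In \cite{BBY} we have $\alpha=2$ and $Q=O(\log x)$. So $u\le Q^2$ implies $x=o(n)$, and the level $r_n$ used there satisfies $x/r_n\asymp nK(r_n)$ and $r_n\le a$. Potter's bound gives $nK(r_n)\ge c(a/r_n)^{3/2}$, whence $x/r_n\le Cu^3\le CQ^6$. Thus $r_n\in[r,x/2]$, as claimed after Theorem~\ref{thm:max}.

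\section{Proof of the necessity in Theorem~\ref{thm:main}}\label{sec:nec}

\subsection{Flatness where the collective term is negligible}

Let $E:=\{|W|\le x/4,\,M_{n-1}\le x/2\}$, viewed as a subset of $\mathbb R^{n-1}$. Then $\P(E)\to1$. If $y=x+O(a)$, then on $A(y)\cap\{R\in E\}$ the removed coordinate exceeds $x/2$. So for $B\subset E$,
\begin{equation}\label{dens}
\P(A(y),M_n>a,R\in B)=n\,\E\big[f(y-W);(\xi_1,\dots,\xi_{n-1})\in B\big].
\end{equation}

\begin{lemma}\label{lem:N}
Assume \eqref{D}. Then $\sup_{|z|\le a}|g(x+z)-g(x)|\to0$ along any sequence such that
\begin{equation}\label{small}
\sup_{y\ge x/2}\P(A(y),M_n\le a)=o(nf(x)).
\end{equation}
\end{lemma}

\begin{proof}
For $y=x+O(a)$, \eqref{D} and \eqref{small} give $\P(A(y))=O(nf(x)+nf(y))$. Comparing \eqref{D} with \eqref{dens}, we obtain
\begin{equation}\label{L1}
\E\big[|f(y-W)-f(y)|;E\big]=o(f(x)+f(y)).
\end{equation}
We claim that, for a fixed small $\delta>0$,
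\[
|f(y)-f(y')|=o\big(f(x)+f(y)+f(y')\big)\qquad\text{whenever }y\le y'\le y+\delta a .
\]
A bounded number of such steps starting from $x$ then proves the lemma.

In the integral case, \eqref{conc} shows that $\P(W>\delta a)\ge1/4$ or $\P(W<-\delta a)\ge1/4$. In the first case apply \eqref{L1} at $y'$, and in the second at $y$. The claim follows because $f$ is monotone.

In the local case, by \eqref{concloc} and tightness, the laws of $\lfloor y\rfloor-W$ and $\lfloor y'\rfloor-W$ are within total variation distance $1/2$ if $\delta$ is small. By \eqref{L1}, there is therefore an integer $k$ such that $f(k)$ is within $o(f(x)+f(y)+f(y'))$ of both $f(y)$ and $f(y')$.
\end{proof}

\begin{lemma}\label{lem:N2}
Consider the integral case, with $\xi$ attracted to a stable law of index $\alpha\in(1,2]$ and $b_n=n\E[\xi]$. Suppose that, along some sequence,
\[
\P(A(y))\le(1+o(1))n\F(y)+o(n\F(x))\qquad\text{for all }y=x+O(a).
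\]
Then the conclusion of Lemma~\ref{lem:N} holds along that sequence. In particular, Lemma~\ref{lem:N} remains true here with \eqref{weak} in place of \eqref{D}.
\end{lemma}

\begin{proof}
The variable $W/a$ converges in law to a centered stable variable $\mathcal S$, which has a density and full support. The functions $\chi_n(v):=\F(x-va)/\F(x)$ are non-decreasing, with $\chi_n(0)=1$. By \eqref{dens},
\[
\E[\chi_n(v+W/a);E]\le(1+o(1))\chi_n(v)+o(1).
\]
Hence $\chi_n(v+1)\le C(\chi_n(v)+1)$, and the $\chi_n$ are locally bounded. Let $\chi$ be a Helly limit point. By Fatou's lemma, $\E[\chi(v+\mathcal S)]\le\chi(v)$ at every continuity point $v$.

Consider a random walk with steps distributed as $\mathcal S$, started at a continuity point. Along this walk, $\chi$ is a non-negative supermartingale, so it converges almost surely. The walk oscillates between $-\infty$ and $+\infty$, and $\chi$ is monotone. Therefore $\chi$ is constant, and $\chi\equiv1$.
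\end{proof}

\subsection{Completion of the proof}

We only use that \eqref{small} implies flatness. We first verify \eqref{small} in a small region, and then use Lemma~\ref{lem:growth} to enlarge it.

\smallskip
\noindent\emph{Step 1.} For fixed $n$, the left side of \eqref{small} vanishes when $x$ is large. So for some fixed $m$, $g$ varies by at most $1$ within distance $a_m$ of every large $t$. Hence $g(t)=O(t)$.

On $\{M_k\le a\}$, clipping the summands at $\pm a$ can only increase them, and the clipped variables have total variance at most $a^2$. By Bennett's inequality and \eqref{split}, the left side of \eqref{small} is at most $Cue^{-cu\log u}/\ell(x)$. So $\{u\ge\psi(Q)\}$ is flat for $\psi(Q):=C_0Q/\log(2+Q)$, provided $C_0$ is large.

\smallskip
\noindent\emph{Step 2.} Now let $x\ge200D_n(Q)$ and $u<\psi(Q)$. Put $r:=x/(100Q)\le a$. We have $D_n(Q)\le Qr/2$, which forces $nK(r)<Q$. Hence $D_n(nK(r))\le x/200$, and \eqref{cher} gives
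\begin{equation}\label{19}
\max_{k\le n}\P(T_k\ge x/5,M_k\le r)\le e^{-19Q}.
\end{equation}
Since $\psi(Q)\log(x/r)=O(Q)$, Lemma~\ref{lem:growth} gives $r\to\infty$ and $g(x)-g(r)=o(Q)$.

For $y\ge x/2$, split $\P(A(y),M_n\le a)$ according to the number $N$ of summands above $r$.
\begin{itemize}
\item The term $N\ge2$ is $o(nf(x))$ by Lemma~\ref{lem:two}.
\item The term $N=1$ is at most $n\sup_{t\ge r}f(t)\,\P(W\ge x/3,M_{n-1}\le r)\le nf(x)e^{-19Q+o(Q)}$, by \eqref{19}.
\item The term $N=0$ is at most $Cue^{-19Q}/\ell(x)=o(nf(x))$, by \eqref{split} and \eqref{19}.
\end{itemize}
So \eqref{small} holds, and $\{x\ge200D_n(Q)\}$ is flat. Lemma~\ref{lem:const} gives \eqref{I}.\qed

\section{Proofs of Proposition~\ref{prop:stable} and Theorem~\ref{thm:any}}\label{sec:rest}

We first note that the region of all pairs $(n,x)$ is flat if and only if $\F$ is intermediate regularly varying. For the direct implication, take $n$ maximal with $a_n\le x/L$, where $L$ is large and fixed. The converse is clear.

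\begin{proof}[Proof of Proposition~\ref{prop:stable}]
(a) By Karamata's theorem, $D_n(Q)\le n\int_0^aK=O(a)$, so the constraint in \eqref{I} is void. By \eqref{XI} we also have $X(h)\le Ca$ for all $h$, so $\C=0$.

(b) Here $nK(t)\asymp\min\{(a/t)^\alpha,n\}$, and so $D_n(Q)\asymp a\,\psi_\alpha(Q\wedge n)$. If \eqref{I} holds, Lemmas~\ref{lem:const} and~\ref{lem:expl} give \eqref{expl} with $\psi=\psi_\alpha$.

Conversely, assume \eqref{expl} and let $x\ge D_n(Q)$. If $Q\le n$, then $u\ge c\psi_\alpha(Q)$. If $Q>n$, then $n<Q\le C\log^2x$, so $u\ge\sqrt x\ge\psi_\alpha(Q)$. In both cases $(n,x)$ lies in a flat region, by Lemma~\ref{lem:expl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $nK(x)\to0$. Then $Q\to\infty$, and $nK(\eps x)\to0$ for every $\eps>0$. Hence $a/x\to0$, and $W/x\to0$ in probability by \eqref{tight}. Intermediate regular variation gives constants $C,\beta$ such that $\F(t)\le C(x/t)^\beta\F(x)$ for $1\le t\le x$.

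Take $r:=a\vee(x/Q^2)$. Then $n\F(r)\le CQ^{2\beta}e^{-Q}$, so $\P(N\ge2)=o(n\F(x))$. In \eqref{one}, $Y\to1$ in probability. Since $x/((x-w)\vee r)\le1+w_+/r$, we have
\[
Y\le C(1+W_+/r)^\beta\ind_{\{M_{n-1}\le r\}}.
\]
So $\E[Y^2]=O(1)$ by \eqref{cher}, and $\E|Y-1|\to0$. Finally, $\P(A,a<M_n\le r)$ is zero if $r=a$, and at most $Ce^{-Q^2}$ otherwise, again by \eqref{cher}. This proves the first claim.

Conversely, the stronger form of \eqref{D} gives \eqref{L1} without any need for \eqref{small}. The proof of Lemma~\ref{lem:N} then shows that the region of all pairs is flat.
\end{proof}

\appendix
\section{Rozovskii's theorem: proof of Theorem~\ref{thm:roz}}

Take $b_n=0$, and write $B=B_n\sim a$, $\omega=\omega_n$ and $H_n=H(B_n)$. We have $\sigma^2(t)\sim t^2K(t)$, this function is slowly varying, and $|\log q|=H+o(1)\to\infty$. For bounded $u$, the ratio in \eqref{N} tends to $1$ by the central limit theorem. So only $u\to\infty$ matters.

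\subsection{Formula \eqref{N} implies (i) and \eqref{I}}

Fix a large $n$ and put $p=\P(S_{n-1}\ge1)>0$. By \eqref{N}, for large $y$,
\[
p\F(y-1)\le\P(S_n>y)\le2\Ph(y/B_n)+2n\F(y).
\]
Suppose that $p\F(y-1)\ge4\Ph(y/B_n)$ at some sufficiently large $y$. Then $\F(y)\ge\frac p{4n}\F(y-1)$, and the supposed inequality holds again at $y+1$. By induction, $\F>0$ and $g(t)=O(t)$.

Otherwise $\F(y)\le Ce^{-cy^2}$. Then Cram\'er's theorem and \eqref{N} show that the rate function of $\xi$ equals $y^2/(2v)$ for $y>0$, where $v=\lim B_n^2/n$. This rate function is positive, so $v<\infty$. Hence $\E[e^{\lambda\xi}]=e^{v\lambda^2/2}$ for $\lambda\ge0$, and $\xi$ is Gaussian, which is excluded.

If $u\ge4\sqrt Q$, then $\Ph(x/2B)=o(n\F(x))$. So this region is flat by Lemma~\ref{lem:N2}. By Lemma~\ref{lem:expl}, (i) holds and $\{u\ge\sqrt Q\}$ is flat.

Suppose that $u<\sqrt Q$ and $x\ge200D_n(Q)$ along some sequence. With $r=x/(100Q)$, Lemma~\ref{lem:growth} and \eqref{19} give $\P(A)\le n\F(r)+e^{-19Q}\le e^{-Q+o(Q)}$. But \eqref{N} gives $\P(A)\ge e^{-Q/2-o(Q)}$, a contradiction. So $\{x\ge200D_n(Q)\}$ is flat, and \eqref{I} holds.

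\subsection{Expansion of $\Lambda$ under (i)}

Assume (i), and let $r$ and $\Lambda$ be as in \eqref{r}. By Lemmas~\ref{lem:expl} and~\ref{lem:growth}, \eqref{gr} holds. Let $u\le Q^2$; this is the case if $u\le H_n^{3/2}$, since $Q\ge H_n-o(1)$. Then $H(t)\sim Q$ uniformly in $t\in[r,x]$. In particular,
\begin{equation}\label{Hn}
Q\sim H_n,\qquad\omega\sim a/\sqrt Q,\qquad H(t)\sim H_n\ \text{ for }t\in[aH_n^{-3},aH_n^{3/2}].
\end{equation}
Under (ii) we have $nK(\omega)\sim H_n$, so $D_n(Q)\ge ca\sqrt Q$ whenever $u\le Q^2$. By Lemma~\ref{lem:expl}, (i) and (ii) therefore imply \eqref{I}. So in both directions of the theorem we may assume \eqref{I} and use Theorem~\ref{thm:exact}.

Define a convex function and a number, both independent of $x$:
\[
\Lambda_0(\lambda):=n\E[e^{\lambda\xi}-1-\lambda\xi;\xi\le0]+\tfrac12n\lambda^2\E[\xi^2;0<\xi\le a],\qquad
\eps_n:=n\E\big[|\xi/\omega|^3\wedge|\xi/\omega|;\xi<0\big].
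\]
We have $n\F(r)\le e^{-Q/2}$, and $nK(t)\le C(a/t)^{3/2}$ for $t\ge a$. Hence $n\E[\xi;\xi>r]\le Cae^{-Q/6}$. Also $r/\omega$ is smaller than any negative power of $Q$.

Let $0\le\lambda\le3/\omega$. Using $\E[\xi]=0$ and expanding the exponential on $(0,r]$, we get $n(Z_r(\lambda)-1)=\Lambda_0(\lambda)+o(1)$. This is $O(Q)$ by Karamata's theorem, and $Q=O(\log^2n)$. Expanding also on $[-\omega,0]$, we obtain uniformly in $\lambda$
\begin{equation}\label{exp}
\Lambda(\lambda)=\Lambda_0(\lambda)+o(1),\qquad\Lambda_0(\lambda)=\tfrac12n\lambda^2\sigma^2(\omega)+O(\eps_n)+o(1).
\end{equation}

Next, $\E[1\wedge|\xi/h|^3]=o(K(h))$. Since $Z_r\to1$ and $Z_r'\to0$, this sharpens \eqref{s} to $\Lambda''(1/h)\sim h^2nK(h)$, uniformly in $h\in[r,a]$. Integrating as in \eqref{XI} and using Karamata's theorem, we find that if $a/h\to\infty$ then $X(h)\sim h\,nK(h)$ and $I(h)\sim nK(h)/2$. Thus, when $\C\ne0$, the saddle point $\lambda$ and $I:=\lambda x-\Lambda(\lambda)$ satisfy $\lambda\sim2I/x$ and $\C\sim e^{-I}/\sqrt{4\pi I}$. Consequently,
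\begin{equation}\label{equiv}
\C\sim\Ph(x/B)\iff I=\frac{x^2}{2B^2}+o(1).
\end{equation}

\subsection{Completion of the proof}

\emph{Assume (i) and (ii).} We first show that $\eps_n\to0$. By (ii) and \eqref{Hn}, $F(-t)=o(K(t)/H(t))$ along $t=\omega_n$. Since $\omega_n\to\infty$ and $\omega_{n+1}\sim\omega_n$, the same holds as $t\to\infty$. Now
\[
\eps_n\le3\int_0^\infty(s^2\wedge1)\,nF(-s\omega)\dd s,\qquad(s^2\wedge1)\,nK(s\omega)\le CH_n(1\wedge s^{-7/4}).
\]
On $[H_n^{-2},H_n^2]$, \eqref{Hn} gives $F(-s\omega)=o(K(s\omega)/H_n)$, so this range contributes $o(1)$. Elsewhere we use $F(-t)\le K(t)$, which gives a contribution $O(H_n^{-1/2})$.

By \eqref{exp} and (ii), $\Lambda(\lambda)=B^2\lambda^2/2+o(1)$ on $[0,3/\omega]$. If $u\le2\sqrt Q$, then $x<X(\omega/3)\sim3a\sqrt Q$. So the saddle point lies in this interval, and $\C\sim\Ph(x/B)$ by \eqref{equiv}. If $u>2\sqrt Q$, both $\Ph(x/B)$ and $\P(A,M_n\le r)$ are $o(n\F(x))$. For the latter, use Chernoff's bound at $\lambda=2/\omega$ when $u\le Q^2$, and \eqref{far} otherwise. This proves \eqref{N}.

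\smallskip
\emph{Assume \eqref{N}.} For $x\in[B^2/(16\omega),B^2/(2\omega)]$ we have $n\F(x)=o(\Ph(x/B))$, so $\C\sim\Ph(x/B)$. By \eqref{equiv}, the saddle point is equivalent to $x/B^2$, and uniformly in such $x$,
\[
\sup_{0\le\lambda\le3/\omega}\big(\lambda x-\Lambda_0(\lambda)\big)=\frac{x^2}{2B^2}+o(1).
\]
By convex duality, $\Lambda_0(\lambda)=B^2\lambda^2/2+o(1)$ for $\lambda\in[1/(8\omega),1/(4\omega)]$. In particular $4\Lambda_0(\lambda)-\Lambda_0(2\lambda)\to0$ at $\lambda=1/(8\omega)$. For $y\le0$,
\[
4(e^y-1-y)-(e^{2y}-1-2y)=2\int_y^0(1-e^v)^2\dd v\asymp|y|^3\wedge|y| .
\]
Hence $\eps_n\to0$, and so $nF(-\omega)\to0$. Then \eqref{exp} gives $n\sigma^2(\omega)-B^2=o(\omega^2)$. This is (ii).

\smallskip
Finally, let $\E[\xi^2]=1$ and $B_n=\sqrt n$. By Lemma~\ref{lem:expl}, (i) is the first condition in \eqref{nagiff}. The second term in (ii) is equivalent to $H_n\E[\xi^2;|\xi|>\omega_n]$. By \eqref{Hn} and $\omega_{n+1}\sim\omega_n$, it tends to $0$ if and only if $H(t)\E[\xi^2;|\xi|>t]\to0$. This condition also implies $nF(-\omega_n)\to0$, so (ii) is the second condition in \eqref{nagiff}.\qed

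\end{document}
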